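\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{xcolor}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={teal},citecolor={teal},urlcolor={teal}}
\calclayout
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Tope}{\mathcal{T}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Flag}{\mathrm{Flag}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\MH}{\mathrm{MH}}
\newcommand{\Cay}{\mathrm{Cay}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
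\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Magnitude homology of tope graphs via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C35; Secondary 20F55, 55N35}

\begin{abstract}
We give a short proof of Koizumi's theorem that the magnitude homology of the tope graph of a locally finite real hyperplane arrangement has a basis indexed by face flags.
Each summand with a fixed terminal chamber and fixed crossing numbers is identified with the reduced homology of an explicit open subset of a Euclidean space.
This subset is either contractible or homotopy equivalent to a sphere.
The argument also applies to the Cayley graph of every Coxeter system of finite rank.
Its tools are straight-line homotopies and the Mayer--Vietoris sequence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Leinster \cite{Lei13,Lei19} attached to a finite metric space, and in particular to a finite graph, a measure of size called magnitude.
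Its categorification is the magnitude homology $\MH_{k,\ell}$ of Hepworth and Willerton \cite{HW17}, which is built from tuples of vertices with $k$ steps and total length $\ell$.
These groups are often hard to compute, and they can have torsion \cite{KY21}.

Koizumi and Liu \cite{KL26} began to study them for the tope graph $\Tope(\A)$, the adjacency graph of the chambers of a real hyperplane arrangement $\A$.
Koizumi \cite{Koi26a} then computed them for every locally finite affine arrangement.
He split the homology according to the last chamber $B$ of a tuple and the vector $\alpha=(\alpha_H)_{H\in\A}$ that counts its crossings of each hyperplane, and proved that
\[
\MH_{k,\alpha}(\Tope(\A))_{\bullet\to B}\cong\ZZ^{\oplus\Flag_{k,\alpha}(\A)_B}.
\]
The index set consists of face flags: weakly decreasing sequences of proper faces of $B$ whose codimensions add up to $k$, and of which exactly $\alpha_H$ lie in each hyperplane $H$.
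We give a short, self-contained proof of this formula in the same generality (Theorem~\ref{thm:main}).

We know of two earlier proofs, both recursive.
The original one alternates a localization theorem with a periodicity theorem.
Localization depends on a vanishing theorem from \cite{KL26}.
Periodicity depends on the Edelman--Walker theorem \cite{EW85}, Alexander duality, and an inductive proof that certain subposets of $\NN^{\A}$ are acyclic.
The second proof \cite[Section~6]{Koi26b} covers oriented matroids.
It replaces the vanishing theorem by arguments with tope intervals and finite posets, and retains the proof of periodicity.
Liu \cite[Section~4]{Liu26} deduced from the formula, for central arrangements, that each summand has rank at most one.

Our proof uses none of these results, and it explains the rank-one summands as the homology of spheres.
Let $V$ be the ambient space, put $N=\max_H\alpha_H$, and choose equations $f_H$ for the hyperplanes that are positive on $B$.
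Let $U$ be the set of $(v_0,\dots,v_N)\in V^{N+1}$ such that, for every $H$,
\[
\bigl(f_H(v_0),\dots,f_H(v_{\alpha_H})\bigr)\ \text{ is not of the form $(0,\dots,0,t)$ with $t\leq0$}.
\]
Let $L$ be the affine subspace given by $f_H(v_i)=0$ for all $H$ and all $i<\alpha_H$.
The set $U$ is contractible, as one sees by sliding $v_N,\dots,v_0$ in turn to a point of $B$.
From this fact, for all pairs $(B,\alpha)$, a formal comparison gives
\[
\MH_{k,\alpha}(\Tope(\A))_{\bullet\to B}\cong\widetilde H_{k-1}(U\setminus L).
\]
If $L$ misses $U$, the right-hand side is zero.
If $L$ meets $U$, which happens exactly when a face flag exists, then $U$ is star-shaped about any common point, and $U\setminus L\simeq S^{\codim L-1}$.

The constructions have classical sources.
Our stratification of tuples of points is the one behind the Salvetti complex \cite{Sal87} and its higher analogues, due to Bj\"orner--Ziegler \cite{BZ92} and De Concini--Salvetti \cite{DS00}.
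In \cite{DS00}, flags already index a free resolution over the group ring of a finite Coxeter group.
The poset of Section~\ref{sec:comparison} is a vector-valued form of the causal order of Tajima--Yoshinaga \cite{TY24}, and the filtered complex there refines the one underlying the magnitude-path spectral sequence \cite{Asa23}.
The comparison is an acyclic carrier argument followed by a gluing argument in the manner of McCord \cite{McC66}.
What we add is the observation that the strata and the magnitude chains are filtered by the same poset, with acyclic sublevel sets on both sides.

The proof works inside any open convex set.
It therefore extends Koizumi's formula for Cayley graphs from Coxeter systems of finite or affine type to all those of finite rank.
Since it relies on convexity, it does not cover the non-realizable oriented matroids treated in \cite{Koi26b}.

Section~\ref{sec:prelim} contains the definitions.
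Section~\ref{sec:comparison} proves the comparison theorem, and Section~\ref{sec:points} studies the sets $U$ and $U\setminus L$.
Section~\ref{sec:main} deduces the formula and its extension to Coxeter groups.
Section~\ref{sec:examples} gives two examples.

\subsection*{Use of AI}
The proof was found, and the text written, by an AI model.

\subsection*{Conventions and notation}
The set $\NN^{\oplus\A}$ of finitely supported vectors of nonnegative integers is ordered coordinatewise.
For $\alpha\in\NN^{\oplus\A}$, we denote the sum of the coordinates by $|\alpha|$ and the support by $\supp(\alpha)$.
The indicator vector of a finite subset $E\subseteq\A$ is $\one_E$.
Homology has integer coefficients.
We write $\widetilde C_\ast(X)$ for the augmented singular chain complex of a space $X$, and $\widetilde H_\ast(X)$ for its homology.
In particular, $S^{-1}=\varnothing$ has $\widetilde H_{-1}=\ZZ$.

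\section{Preliminaries}\label{sec:prelim}

This section defines the two sides of the formula, in the notation of \cite{Koi26a}.

\subsection{Hyperplane arrangements}\label{sec:arr}
Let $\A$ be a set of affine hyperplanes $H=f_H^{-1}(0)$ in $V=\RR^n$ that is \emph{locally finite}: each compact set meets only finitely many of them.
A \emph{face} $F$ is a class of points on which every $f_H$ has a given sign $F_H\in\{+,-,0\}$.
The face containing $x$ is denoted by $[x]$.
We write $F\leq G$ if $F_H\in\{0,G_H\}$ for all $H$.
The set $\A_F=\{H\mid F_H=0\}$ is finite, and $\rank(\A_F)$ is the codimension of the intersection of its members.

The faces with $\A_F=\varnothing$ are the \emph{chambers}, and they form the set $\Ch(\A)$.
They are open by local finiteness.
For a chamber $C$, let $H^C$ be the open half-space that is bounded by $H$ and contains $C$.

The \emph{Tits product} $F\circ G$ has sign $F_H$ where $F_H\neq0$, and sign $G_H$ elsewhere.
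It is a face, since it contains $(1-\varepsilon)x+\varepsilon y$ for $x\in F$, $y\in G$ and small $\varepsilon>0$.

Two chambers $C,D$ are separated by a finite set $S(C,D)$ of hyperplanes, and we put $\vec d(C,D)=\one_{S(C,D)}$.
These vectors satisfy the triangle inequality in each coordinate.
The \emph{tope graph} $\Tope(\A)$ joins two chambers when a single hyperplane separates them.
Following a generic segment shows that its path metric is $d(C,D)=|\vec d(C,D)|$.

\subsection{Magnitude homology}
The \emph{length vector} of a tuple of chambers $\vec C=(C_0,\dots,C_k)$ is
\[
\vec\ell(\vec C)=\vec d(C_0,C_1)+\dots+\vec d(C_{k-1},C_k).
\]
The tuple is a \emph{proper $k$-chain} if consecutive entries are distinct.
The group $\MC_{k,\ell}(\Tope(\A))$ is free on the proper $k$-chains with $|\vec\ell(\vec C)|=\ell$.
The differential sends $\vec C$ to the sum of $(-1)^i(C_0,\dots,\widehat{C_i},\dots,C_k)$ over those $0<i<k$ for which
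\begin{equation}\label{eq:between}
d(C_{i-1},C_{i+1})=d(C_{i-1},C_i)+d(C_i,C_{i+1}).
\end{equation}
Its homology is the \emph{magnitude homology} $\MH_{k,\ell}(\Tope(\A))$.

By the triangle inequality, deleting $C_i$ for $0<i<k$ weakly lowers the length vector, and leaves it unchanged exactly when \eqref{eq:between} holds.
Hence the complex is the direct sum of the subcomplexes $\MC_{\ast,\alpha}(\Tope(\A))_{\bullet\to B}$ spanned by the chains with length vector $\alpha$ and last entry $B$.
Their homology groups are denoted by $\MH_{k,\alpha}(\Tope(\A))_{\bullet\to B}$.
Summing over all $\alpha$ with $|\alpha|=\ell$ gives $\MH_{k,\ell}(\Tope(\A))_{\bullet\to B}$.
Summing only over those that also have $\supp(\alpha)=\A$ gives the \emph{interior} part $\MH^\circ_{k,\ell}(\Tope(\A))_{\bullet\to B}$.

\subsection{Face flags}
Let $B$ be a chamber.
A sequence $\mathscr F=(F_1\geq\dots\geq F_m)$ of faces $F_i<B$, possibly empty, is a \emph{face flag} relative to $B$.
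Its rank and its length vector are
\[
\rank(\mathscr F)=\sum_{i=1}^m\rank(\A_{F_i}),\qquad
\vec\ell(\mathscr F)=\sum_{i=1}^m\one_{\A_{F_i}}.
\]
Those of rank $k$ and length vector $\alpha$ form the set $\Flag_{k,\alpha}(\A)_B$.
Taking unions over the two ranges of $\alpha$ above defines $\Flag_{k,\ell}(\A)_B$ and $\Flag^\circ_{k,\ell}(\A)_B$.

\section{A comparison theorem}\label{sec:comparison}

We show that magnitude homology can be computed from any space that is suitably filtered by the following poset.

\begin{definition}
Let $Q=\Ch(\A)\times\NN^{\oplus\A}$, partially ordered by
\[
(C,\beta)\leq(B,\alpha)\quad\Longleftrightarrow\quad\beta+\vec d(C,B)\leq\alpha.
\]
The \emph{label} of a tuple of chambers $\vec C=(C_0,\dots,C_k)$ is $(C_k,\vec\ell(\vec C))\in Q$.
\end{definition}

For $p=(B,\alpha)$, the lower ideal $Q_{\leq p}$ is finite.
Indeed, its elements $(C,\beta)$ satisfy $\beta\leq\alpha$ and $\vec d(C,B)\leq\alpha$, and $\vec d(C,B)$ determines $C$.

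For $k\geq-1$, let $K_k$ be the free abelian group on $\Ch(\A)^{k+1}$, modulo the tuples with two equal consecutive entries.
The usual differential
\[
\partial(C_0,\dots,C_k)=\sum_{i=0}^k(-1)^i(C_0,\dots,\widehat{C_i},\dots,C_k)
\]
makes $K$ a chain complex, whose basis consists of the proper chains and the empty tuple.
For a lower ideal $I\subseteq Q$, let $K(I)$ be spanned by the empty tuple and the proper chains with label in $I$.

\begin{lemma}\label{lem:K}
Each $K(I)$ is a subcomplex of $K$.
For $p=(B,\alpha)$, the complex $K(Q_{\leq p})$ is exact, and
\[
K(Q_{\leq p})/K(Q_{<p})=\MC_{\ast,\alpha}(\Tope(\A))_{\bullet\to B}.
\]
\end{lemma}

\begin{proof}
Consider a proper $k$-chain with $k\geq1$.
By the definition of the order, deleting its first or last entry strictly lowers its label.
Deleting an interior entry preserves the label if \eqref{eq:between} holds, and strictly lowers it otherwise.
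Thus $K(I)$ is a subcomplex.
Moreover, the displayed quotient is free on the proper chains with label $p$, and the terms of $\partial$ that survive in it are those of the magnitude differential.

If $\vec C$ has label at most $p$, then $\vec\ell(C_0,\dots,C_k,B)\leq\alpha$.
Hence the cone operator
\[
h(C_0,\dots,C_k)=(-1)^{k+1}(C_0,\dots,C_k,B)\qquad(k\geq-1)
\]
on $K$ preserves $K(Q_{\leq p})$.
Since $\partial h+h\partial=\mathrm{id}$, this complex is exact.
\end{proof}

\begin{theorem}[Comparison]\label{thm:comparison}
Let $p=(B,\alpha)\in Q$.
Let $M$ be a topological space and $\mu\colon M\to Q$ a function such that $\mu^{-1}(Q_{\leq q})$ is open and contractible for every $q\leq p$.
Then
\[
\MH_{k,\alpha}(\Tope(\A))_{\bullet\to B}\cong\widetilde H_{k-1}\bigl(\mu^{-1}(Q_{<p})\bigr).
\]
\end{theorem}

\begin{proof}
For a lower ideal $I\subseteq Q_{\leq p}$, put $U(I)=\mu^{-1}(I)$.
This set is open, being the union of the $U(Q_{\leq q})$ for $q\in I$.

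We first construct a chain map $\varphi\colon K(Q_{\leq p})\to\widetilde C_\ast(M)$ that sends each proper chain with label $q$ into $\widetilde C_\ast(U(Q_{\leq q}))$.
In degree $-1$, take the identity of $\ZZ$.
Suppose that $\varphi$ has been defined below degree $k$, and let $\vec C$ be a proper $k$-chain with label $q$.
As $\partial\vec C\in K(Q_{\leq q})$, the cycle $\varphi(\partial\vec C)$ lies in $\widetilde C_\ast(U(Q_{\leq q}))$.
This complex is exact, so we can choose $\varphi(\vec C)$ in it with boundary $\varphi(\partial\vec C)$.

We claim that every restriction $\varphi_I\colon K(I)\to\widetilde C_\ast(U(I))$ is a quasi-isomorphism, and argue by induction on $\#I$.
If $I$ is empty, then $\varphi_I$ is the identity of $\ZZ$.
If $I$ has a greatest element, both complexes are exact.
Otherwise $I$ has two distinct maximal elements, and removing one or the other gives smaller lower ideals $J,J'$ with $I=J\cup J'$.
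We have
\begin{align*}
K(I)&=K(J)+K(J'),& K(J\cap J')&=K(J)\cap K(J'),\\
U(I)&=U(J)\cup U(J'),& U(J\cap J')&=U(J)\cap U(J').
\end{align*}
So $\varphi$ maps the Mayer--Vietoris sequence of the subcomplexes $K(J),K(J')$ to that of the open sets $U(J),U(J')$ \cite[Section~2.2]{Hat02}.
The claim follows from the five lemma.

Lemma~\ref{lem:K} and the claim for $I=Q_{<p}$ now give
\[
\MH_{k,\alpha}(\Tope(\A))_{\bullet\to B}\cong H_{k-1}(K(Q_{<p}))\cong\widetilde H_{k-1}(U(Q_{<p})).\qedhere
\]
\end{proof}

\section{Tuples of points}\label{sec:points}

We now supply the space $M$.
Fix $p=(B,\alpha)\in Q$, and let $N$ be the largest coordinate of $\alpha$, with $N=0$ if $\alpha=0$.

\subsection{The stratification}
Let $M$ be the set of $v=(v_0,\dots,v_N)\in V^{N+1}$ such that no hyperplane of $\A$ contains all the $v_i$.
For $v\in M$, the faces
\[
G_i=[v_0]\circ[v_1]\circ\dots\circ[v_i]\qquad(0\leq i\leq N)
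\]
increase weakly, and $G_N$ is a chamber.
Those different from $G_N$, read backwards, form a face flag $\mathscr F(v)$ relative to $G_N$.
Define
\[
\mu\colon M\to Q,\qquad \mu(v)=\bigl(G_N,\vec\ell(\mathscr F(v))\bigr).
\]
A hyperplane contains $G_i$ exactly when it contains $v_0,\dots,v_i$.
Therefore $\mu(v)=(D,\gamma)$ means that, for every $H\in\A$,
\begin{equation}\label{eq:fiber}
v_i\in H\ \text{ for all }i<\gamma_H,\qquad\text{and}\qquad v_{\gamma_H}\in H^D.
\end{equation}

Let $q=(C,\beta)\leq p$, so that $\beta_H\leq N$ for all $H$, and put $U_q=\mu^{-1}(Q_{\leq q})$.
The relation $(D,\gamma)\leq q$ says that for every $H$, either $\gamma_H<\beta_H$, or $\gamma_H=\beta_H$ and $H^D=H^C$.
By \eqref{eq:fiber}, $U_q$ is thus the set of $v\in V^{N+1}$ such that, for every $H\in\A$,
\begin{equation}\label{eq:sublevel}
v_i\notin H\ \text{ for some }i<\beta_H,\qquad\text{or}\qquad v_{\beta_H}\in H^C.
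\end{equation}
(These conditions already force $v\in M$.)

\subsection{Two homotopies}
The first homotopy verifies the hypothesis of Theorem~\ref{thm:comparison}.
The second determines the space in its conclusion.

\begin{lemma}[Contractibility]\label{lem:contractible}
For every $q=(C,\beta)\leq p$, the set $U_q$ is contractible and open in $V^{N+1}$.
\end{lemma}

\begin{proof}
The conditions \eqref{eq:sublevel} for $H\notin\supp(\beta)$ together say that $v_0$ lies in a certain chamber of the arrangement $\A\setminus\supp(\beta)$, which is open.
The other conditions are open and finite in number.
So $U_q$ is open.

Choose $c\in C$, and note that $(c,\dots,c)\in U_q$.
For $j=N,N-1,\dots,0$ in turn, slide $v_j$ along a straight segment to $c$, keeping the other entries fixed.
While $v_j$ moves, we have $v_i=c$ for all $i>j$.
We check that \eqref{eq:sublevel} is preserved for each $H$.
\begin{itemize}
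\item If $\beta_H>j$, then $v_{\beta_H}=c\in H^C$.
\item If $\beta_H<j$, the condition does not involve $v_j$.
\item If $\beta_H=j$, the first alternative does not involve $v_j$, and the second is preserved because $H^C$ is convex and contains $c$.
\end{itemize}
Hence these homotopies contract $U_q$ within itself to $(c,\dots,c)$.
\end{proof}

Consider the affine subspace, possibly empty,
\[
L=\{v\in V^{N+1}\mid v_i\in H\text{ for all }H\in\A\text{ and all }i<\alpha_H\}.
\]
Comparing \eqref{eq:fiber} with \eqref{eq:sublevel}, we obtain
\begin{equation}\label{eq:L}
\mu^{-1}(p)=U_p\cap L,\qquad \mu^{-1}(Q_{<p})=U_p\setminus L.
\end{equation}

\begin{lemma}\label{lem:sphere}
If $L$ meets $U_p$, then $U_p\setminus L\simeq S^{\codim L-1}$.
\end{lemma}

\begin{proof}
Choose $s\in U_p\cap L$.
Let $v\in U_p\setminus L$ and $0<t\leq1$, and put $w=(1-t)s+tv$.
For $i<\alpha_H$ we have $s_i\in H$, so $w_i\notin H$ if and only if $v_i\notin H$.
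We also have $s_{\alpha_H}\in H^B$, so $v_{\alpha_H}\in H^B$ implies $w_{\alpha_H}\in H^B$.
Thus $w\in U_p\setminus L$.

Let $\mathbb B\subseteq U_p$ be a closed ball centered at $s$.
By the previous paragraph, moving points radially towards $s$ until they reach $\mathbb B$ is a deformation retraction of $U_p\setminus L$ onto $\mathbb B\setminus L$.
Projecting orthogonally along $L$ deforms the latter onto a punctured ball of dimension $\codim L$.
\end{proof}

\section{The face flag formula}\label{sec:main}

It remains to express the alternative ``$L$ meets or misses $U_p$'' in terms of face flags.

\subsection{Face flags and strata}
We keep the notation of Section~\ref{sec:points}.

\begin{lemma}\label{lem:flag}
A face flag relative to $B$ with length vector $\alpha$ exists if and only if $L$ meets $U_p$.
In that case it is unique, and its rank is $\codim L$.
\end{lemma}

\begin{proof}
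If $v\in U_p\cap L=\mu^{-1}(p)$, then $\mathscr F(v)$ is such a flag.

Conversely, let $\mathscr F=(F_1\geq\dots\geq F_m)$ be such a flag.
The sets $\A_{F_1}\subseteq\dots\subseteq\A_{F_m}$ are nonempty, and their indicator vectors add up to $\alpha$.
Hence $m=N$ and
\[
\A_{F_{N-i}}=\{H\in\A\mid\alpha_H>i\}\qquad(0\leq i<N).
\]
A face $F<B$ is determined by $\A_F$, so $\mathscr F$ is unique.
The same equality gives
\[
L=\Bigl(\bigcap\A_{F_N}\Bigr)\times\dots\times\Bigl(\bigcap\A_{F_1}\Bigr)\times V,
\]
so $\codim L=\rank(\mathscr F)$.
Finally, any $v\in F_N\times\dots\times F_1\times B$ has $G_N=B$ and $\mathscr F(v)=\mathscr F$, and so lies in $\mu^{-1}(p)=U_p\cap L$.
\end{proof}

\begin{theorem}[{Koizumi \cite[Theorem~6.4]{Koi26a}}]\label{thm:main}
For every locally finite affine arrangement $\A$, every chamber $B$, all $k,\ell\geq0$ and all $\alpha\in\NN^{\oplus\A}$, there are isomorphisms
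\begin{enumerate}
\item $\MH_{k,\alpha}(\Tope(\A))_{\bullet\to B}\cong\ZZ^{\oplus\Flag_{k,\alpha}(\A)_B}$;
\item $\MH_{k,\ell}(\Tope(\A))_{\bullet\to B}\cong\ZZ^{\oplus\Flag_{k,\ell}(\A)_B}$;
\item $\MH^\circ_{k,\ell}(\Tope(\A))_{\bullet\to B}\cong\ZZ^{\oplus\Flag^\circ_{k,\ell}(\A)_B}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:contractible} allows us to apply Theorem~\ref{thm:comparison}, and by \eqref{eq:L} we get
\[
\MH_{k,\alpha}(\Tope(\A))_{\bullet\to B}\cong\widetilde H_{k-1}(U_p\setminus L).
\]
If $L$ misses $U_p$, then $U_p\setminus L=U_p$ is contractible, and this group is zero.
If $L$ meets $U_p$, then by Lemma~\ref{lem:sphere} the group is $\ZZ$ for $k=\codim L$ and zero for all other $k$.
In both cases, Lemma~\ref{lem:flag} shows that its rank is $\#\Flag_{k,\alpha}(\A)_B$.
This proves (1), and summation over $\alpha$ gives (2) and (3).
\end{proof}

\begin{remark}
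Summing over $B$ computes the whole of $\MH_{k,\ell}(\Tope(\A))$.
Homological reciprocity, the Stanley--Reisner description of the ranks, and their determination by the intersection poset for finite $\A$ are derived from this theorem in \cite[Section~6]{Koi26a} by counting flags.
They are therefore also independent of the machinery used for localization and periodicity.
\end{remark}

\subsection{Coxeter groups}
Let $\Omega\subseteq V$ be a nonempty open convex set, and assume only that each compact subset of $\Omega$ meets finitely many hyperplanes of $\A$.
Define faces and chambers using the points of $\Omega$.
In Sections~\ref{sec:arr} and~\ref{sec:points}, points move only along segments between points already chosen.
Hence Theorem~\ref{thm:main} remains true, with the same proof, when $M$ and the sets $U_q$ are taken inside $\Omega^{N+1}$.

Let $(W,S)$ be a Coxeter system with $S$ finite.
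Call $T\subseteq S$ \emph{spherical} if the subgroup $W_T$ that it generates is finite, and let $r_T$ be the number of reflections in $W_T$.
Let $\Flag_{k,\ell}(W,S)$ be the set of sequences $T_1\subseteq\dots\subseteq T_m$ of nonempty spherical subsets, where $m\geq0$, with $\sum_i\#T_i=k$ and $\sum_i r_{T_i}=\ell$.
For finite and affine types, the next formula is in \cite[Section~6]{Koi26a}.

\begin{corollary}
For every Coxeter system $(W,S)$ with $S$ finite and every $b\in W$, the Cayley graph satisfies
\[
\MH_{k,\ell}(\Cay(W,S))_{\bullet\to b}\cong\ZZ^{\oplus\Flag_{k,\ell}(W,S)}.
\]
\end{corollary}

\begin{proof}
Let $\Omega$ be the interior of the Tits cone and $\A$ the set of reflecting hyperplanes.
We use the following standard facts; see \cite{Vin71} or \cite[Section~2.6]{AB08}.
The set $\Omega$ is convex, and $\A$ is locally finite in it.
The group $W$ permutes the chambers simply transitively, which identifies $\Tope(\A)$ with $\Cay(W,S)$.
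The proper faces of the fundamental chamber that lie in $\Omega$ correspond, reversing order, to the nonempty spherical subsets.
The hyperplanes through the face corresponding to $T$ are those of the reflections in $W_T$, so they number $r_T$ and have rank $\#T$.

By transitivity we may take $b=1$.
Theorem~\ref{thm:main}(2) for $\Omega$ then gives the formula.
\end{proof}

\section{Examples}\label{sec:examples}

We look at the spaces $U_p\setminus L$ in a small case, and then at vectors $\alpha$ with $N=1$.

\subsection{Two points on a line}
Let $\A$ consist of $H=\{0\}$ and $H'=\{1\}$ in $\RR$, let $B=(1,\infty)$, and write $\alpha=(\alpha_H,\alpha_{H'})$.
For $\alpha=(0,m)$ with $m\geq1$, the set $U_p$ is the half-space $v_0>0$ in $\RR^{m+1}$ with the ray $\{(1,\dots,1,t)\mid t\leq1\}$ removed.
The subspace $L$ is the line containing this ray.
So $U_p\setminus L\simeq S^{m-1}$, which accounts for the flag consisting of $m$ copies of $\{1\}$.

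For $\alpha=(1,1)$, the set $U_p$ is a plane slit along two parallel rays, and $L$ is empty.
The homology therefore vanishes.
Indeed, if $A,C,B$ are the three chambers from left to right, the complex has basis $(A,C,B)$, $(A,B)$, and its differential sends the first to minus the second.

\subsection{Tope intervals}
Let $A\neq B$ be chambers of any arrangement $\A$, and put $\alpha=\vec d(A,B)$.
Let $P$ be the poset of chambers $C\neq A,B$ with $S(A,C)\subseteq S(A,B)$, ordered by inclusion of the sets $S(A,C)$.
A proper chain with length vector $\alpha$ and last entry $B$ starts at $A$, and its interior entries form an arbitrary chain of $P$.
Hence, as in \cite{KY21}, the group $\MH_{k,\alpha}(\Tope(\A))_{\bullet\to B}$ is the reduced homology of the order complex of $P$ in degree $k-2$.

By Theorem~\ref{thm:main}, this order complex has the homology of $S^{\rank(\A_F)-2}$ if $S(A,B)=\A_F$ for some face $F<B$, and is acyclic otherwise.
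Thus the homological form of the Edelman--Walker theorem \cite{EW85}, an input to both earlier proofs, is recovered as a special case.

\end{document}
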